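\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gr}{Gr}
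\DeclareMathOperator{\DuH}{DH}

\begin{document}

\title[Cohomology of singular polygon spaces]{The Duistermaat--Heckman formula on the walls and the cohomology of singular polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral cohomology ring of the spatial polygon space $M(r)$ for every lengths vector $r$, including those for which $M(r)$ is singular. The ring is read off from the germ at $r$ of the symplectic volume. Its even part consists of the constants and the differential operators that make this germ smooth, modulo the operators that annihilate it. Its odd part measures which singularities along the walls cannot be produced by differentiating the volume. For generic $r$ this reduces to a theorem of Mandini. As an application, every finitely generated abelian group occurs, in every odd degree greater than one, as a cohomology group of a polygon space. We also compute the complex cohomology ring of an arbitrary GIT quotient of a smooth projective variety, with no restriction on the singularities. For torus actions this extends to critical levels the Guillemin--Sternberg description of the cohomology of a reduced space by its volume.
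\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 4$ and let $r=(r_1,\dots,r_n)\in\R^n_+$ have positive entries. The polygon space
$$M(r)=\Big\{(v_1,\dots,v_n)\in (S^2)^n \;\Big|\; \sum r_iv_i=0\Big\}\Big/SO(3)$$
parametrizes the $n$-gons in $\R^3$ with side lengths $r_i$. It is a symplectic reduction of a product of spheres \cite{KM}. We always assume that it is not empty. For $I\subset\{1,\dots,n\}$, let $\lambda_I$ be the vector with entries $1$ on $I$ and $-1$ on $I^c$, and put $\eps_I(r)=\langle\lambda_I,r\rangle$. The set $I$ is \emph{long}, \emph{median} or \emph{short} according as $\eps_I(r)$ is positive, zero or negative. The hyperplanes $\eps_I=0$ are the \emph{walls}, and $r$ is \emph{generic} if it lies on none of them.

For generic $r$ the space $M(r)$ is a manifold, and its volume is a polynomial in the side lengths near $r$. Following a method of Guillemin and Sternberg \cite{GS}, Mandini \cite{Ma} proved that this polynomial determines the cohomology ring:
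\begin{equation}\label{eq:mandini}
H^*(M(r);\C)\cong \C[x_1,\dots,x_n]/\Ann(\vol M(r)).
\end{equation}
Here $x_i$ acts as the derivative with respect to the $i$-th length. In this paper we remove the hypothesis that $r$ is generic, and we replace $\C$ by $\Z$.

The generic case is well understood. Hausmann and Knutson \cite{HK} gave a presentation of the integral cohomology ring, which is torsion free and generated in degree two. Goldin \cite{Go} treated the torus reductions of all coadjoint orbits of $SU(n)$ at regular values. On the walls much less is known. Kamiyama \cite{Ka} computed the rational homology of the equilateral spaces with $n$ even, for which Poincar\'e duality fails in general. For singular quotients at large, most work concerns the equivariant cohomology of the semistable set \cite{Ki,Bri} or intersection cohomology \cite{Ki2,Kiem}. Ordinary cohomology was taken up by Delarue, Ramacher and Schmitt \cite{DRS} for circle actions and real coefficients. They relate it to the cohomology of a partial desingularization by a long exact sequence, and they note in \cite[Section 7]{DRS} that the cohomology ring of singular polygon spaces is unknown in general.

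Our starting point is that near a wall the volume is no longer a polynomial, and should be differentiated as a distribution. Let
$$P=\Z\Big[\frac{x_i+x_j}{2}\;\Big|\;1\le i\le j\le n\Big]\subset\Q[x_1,\dots,x_n],$$
and let $P_k$ be its homogeneous part of degree $k$. Two ideals of $P$ are attached to $r$:
\begin{align*}
\Ann(r)&=\{Q\in P\mid Q(\partial)\vol \text{ vanishes near } r\},\\
\Reg(r)&=\{Q\in P\mid Q(\partial)\vol \text{ is a smooth function near } r\}.
\end{align*}
Let $\cM(r)$ be the family of median sets that contain $n$. It indexes the walls through $r$. Our main result, Theorem \ref{thm:main}, says that for every $r$
\begin{equation}\label{eq:main}
\begin{aligned}
H^{\mathrm{even}}(M(r);\Z)&\cong\big(\Z+\Reg(r)\big)/\Ann(r)&&\text{as rings},\\
H^{2k+1}(M(r);\Z)&\cong \Z^{\cM(r)}\big/\big\{(Q(\lambda_I))_{I\in\cM(r)}\mid Q\in P_k\big\}&&\text{for }k\ge1.
\end{aligned}
\end{equation}
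Moreover $H^1=0$, and the product of an odd class with any class of positive degree is zero. For generic $r$ we have $\Reg(r)=P$ and $\cM(r)=\emptyset$, so \eqref{eq:main} tensored with $\C$ is \eqref{eq:mandini}.

The paper proceeds as follows. In Section \ref{sec:level} we present the integral equivariant cohomology of the zero level of the moment map. This is an adaptation of arguments of Kirwan \cite{Ki} and Tolman and Weitsman \cite{TW}. In Section \ref{sec:volume} we compute $\Reg(r)$ and show that this equivariant cohomology ring is $P/\Ann(r)$.

The singular points of $M(r)$ are isolated. This is no longer so for Goldin's spaces at critical values, and Section \ref{sec:general} deals with arbitrary singularities. For any GIT quotient $Y=X\git G$ of a smooth projective variety by a connected reductive group, we prove that the ring $H^*(Y;\C)$ is the cohomology of an explicit complex of finite length, indexed by chains of stabilizers (Theorem \ref{thm:general}). When $G$ is a torus, the terms of this complex are given by the Duistermaat--Heckman distributions of the walls through the level (Corollary \ref{cor:torus}). At a regular level there is a single term, and one recovers the description in \cite{GS}. The proof uses Hodge theory, so we claim these results only for projective $X$ and complex coefficients.

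In Section \ref{sec:ring}, which does not depend on Section \ref{sec:general}, we prove \eqref{eq:main}. We then show that, for each $k\ge1$, every finitely generated abelian group is isomorphic to $H^{2k+1}(M(r);\Z)$ for some $n$ and $r$ (Theorem \ref{thm:torsion}). By contrast, Farber and Sch\"utz \cite{FS} showed that planar polygon spaces have torsion free homology for all $r$.

\section{The Zero Level of the Moment Map}\label{sec:level}

In this section $K=SO(3)$ and $\cS=(S^2)^n=(\C\PP^1)^n$. The moment map is $\mu(v)=\sum r_iv_i$, and $Z(r)=\mu^{-1}(0)$, so that $M(r)=Z(r)/K$.

Let $p_I\in\cS$ be the point with $v_i$ at the north pole for $i\in I$ and at the south pole for $i\notin I$. Its stabilizer is the circle $S^1$ of rotations about the vertical axis, so $H_K^*(Kp_I;\Z)=H^*_{S^1}(p_I;\Z)=\Z[u]$. Note that $Kp_I=Kp_{I^c}$, and that $K$ acts freely outside these orbits.

Let $c_i\in H^2_K(\cS;\Z)$ be the equivariant Chern class of the tangent bundle of the $i$-th factor. We choose the sign of $u$ so that $(c_1,\dots,c_n)$ restricts to $\lambda_Iu$ at $p_I$. For $I\neq\emptyset$ consider the invariant complex submanifold
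$$\Delta_I=\{v\in\cS\mid v_i=v_j\text{ for all }i,j\in I\}$$
and its equivariant class $[\Delta_I]$.

Moving $v_n$ to the north pole identifies $H_K^*(\cS;\Z)$ with $H^*_{S^1}((S^2)^{n-1};\Z)$. This is a free $\Z[c_n]$-module on the squarefree monomials in the classes $[\Delta_{\{i,n\}}]$, $i<n$, and restriction to the points $p_I$ is injective. Restricting to these points, one finds $2[\Delta_{\{i,j\}}]=c_i+c_j$ and $c_i^2=c_n^2$.

The ring $P$ is the polynomial ring over $\Z$ in the variables
$$y_i=\frac{x_i+x_n}{2},\qquad i=1,\dots,n.$$
It follows that $x_i\mapsto c_i$ defines a surjection $P\to H^*_K(\cS;\Z)$, with kernel generated by the quadrics
\begin{equation}\label{eq:quadrics}
y_i^2-y_iy_n=\frac{x_i^2-x_n^2}{4},\qquad i<n.
\end{equation}
The class of $Q\in P_k$ restricts to $Q(\lambda_I)u^k$ at $p_I$.

For any $i\in I$, the manifold $\Delta_I$ is the transverse intersection of the $\Delta_{\{i,j\}}$, $j\in I\setminus\{i\}$. Hence $[\Delta_I]$ is represented by
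\begin{equation}\label{eq:D}
D_I=\prod_{j\in I\setminus\{i\}}\frac{x_i+x_j}{2}.
\end{equation}
In particular $D_I$ is independent of the base point $i$ modulo \eqref{eq:quadrics}. Let $\cJ(r)\subset P$ be the ideal generated by the quadrics \eqref{eq:quadrics} and the $D_I$ with $I$ long.

\begin{prop}\label{prop:level}
For every $r$, the map $x_i\mapsto c_i$ induces an isomorphism
$$P/\cJ(r)\cong H_K^*(Z(r);\Z).$$
This ring is torsion free, and its rank in degree $2k$ is
\begin{equation}\label{eq:ak}
a_k(r)=\sum_{j\le k}\binom{n-1}{j}-\#\{I\text{ long}\mid |I|\le k+1\}.
\end{equation}
\end{prop}

\begin{proof}
Let $f=|\mu|^2$ and $\cS^t=f^{-1}[0,t]$. For small $t>0$, the set $Z(r)$ is an equivariant deformation retract of $\cS^t$ \cite{Le}. A point outside $Z(r)$ is critical for $f$ exactly when every $v_i$ is parallel to $\mu(v)$. So the critical set outside $Z(r)$ consists of the orbits $Kp_I$ with $I$ long.

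Take the horizontal components $w_i\in\C$ of the $v_i$ as coordinates near such a $p_I$. Then
$$f=\eps_I(r)^2+\Big|\sum_i r_iw_i\Big|^2-\eps_I(r)\Big(\sum_{i\in I}r_i|w_i|^2-\sum_{i\notin I}r_i|w_i|^2\Big)+O(|w|^4).$$
The quadratic term is a Hermitian form. It is negative definite on the vectors supported on $I$ with $\sum r_iw_i=0$. It is positive definite on the vectors supported on $I^c$. Its radical contains $\C\lambda_I$, the tangent space to the orbit. These three spaces have dimensions $|I|-1$, $n-|I|$ and $1$, which add up to $n$. Thus $Kp_I$ is a nondegenerate critical manifold of index $2(|I|-1)$, and its negative bundle has equivariant Euler class $\pm u^{|I|-1}$.

Let $t>0$ be a critical value, and let $t_-<t<t_+$ be close to $t$. We use coefficients in $R=\Z$ or $R=\mathbb F_p$. By the Thom isomorphism,
$$H_K^*(\cS^{t_+},\cS^{t_-})=\bigoplus_I R[u]\,\tau_I,$$
where $I$ runs over the long sets with $\eps_I(r)^2=t$. The Thom class $\tau_I$ restricts to $\pm u^{|I|-1}$ on $Kp_I$ and to zero on the other orbits. So this group injects into the cohomology of the critical orbits at level $t$, and the sequence
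\begin{equation}\label{eq:ses}
0\to\bigoplus_I R[u]\,\tau_I\to H_K^*(\cS^{t_+})\to H_K^*(\cS^{t_-})\to0
\end{equation}
is exact. Descending through the critical values, we see that $H^*_K(\cS)\to H^*_K(Z(r))$ is onto, and we obtain \eqref{eq:ak}. In particular $H^{\mathrm{odd}}_K(Z(r);\mathbb F_p)=0$ for all $p$, so $H_K^*(Z(r);\Z)$ has no torsion.

It remains to find the kernel. Let $I$ be long with $\eps_I(r)^2=t$. By the triangle inequality, $f\ge t$ on $\Delta_I$, with equality only on $Kp_I$. Hence $[\Delta_I]$ vanishes on $\cS^{t_-}$ and on the other critical orbits at level $t$, while it restricts to $u^{|I|-1}$ at $p_I$. Its restriction to $\cS^{t_+}$ is therefore the image of $\pm\tau_I$. Since $c_n$ restricts to $\pm u$ at $p_I$, these classes generate the kernel in \eqref{eq:ses} as an ideal. Induction on the critical values completes the proof.
\end{proof}

\section{The Symplectic Volume Near a Wall}\label{sec:volume}

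\subsection{The singularities of the volume}

Put $d=n-3$. Define distributions $\theta_m$ on $\R$ by $\theta_m(t)=t_+^m/m!$ for $m\ge0$ and $\theta_m=\delta^{(-m-1)}$ for $m<0$, so that $\theta_m'=\theta_{m-1}$. We use the volume formula of Takakura \cite{Ta} and Khoi \cite{Kh}, in the normalization of \cite[Section 3]{Ma}. It says that for generic $s\in\R^n_+$ the symplectic volume of $M(s)$ is
\begin{equation}\label{eq:vol}
\vol(s)=-\frac{(2\pi)^d}{2}\,V(s),\qquad V(s)=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I^c|}\,\theta_d(\eps_I(s)).
\end{equation}
The right-hand side is continuous, and we regard it as a distribution on $\R^n_+$. For $Q$ homogeneous of degree $k$,
\begin{equation}\label{eq:QV}
Q(\partial)V=\sum_I(-1)^{|I^c|}\,Q(\lambda_I)\,\theta_{d-k}\circ\eps_I .
\end{equation}

\begin{lemma}\label{lem:reg}
The ideals $\Ann(r)\subset\Reg(r)$ are homogeneous. The degree $k$ part of $\Reg(r)$ is the kernel of
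$$\ev_k\colon P_k\to\Z^{\cM(r)},\qquad Q\mapsto (Q(\lambda_I))_{I\in\cM(r)}.$$
\end{lemma}

\begin{proof}
Let $Q\in P_k$ and $m=d-k$. Near $r$, the terms of \eqref{eq:QV} with $I$ short vanish. Those with $I$ long are homogeneous polynomials of degree $m$, and are zero if $m<0$. Since $(-1)^{n+k}=-(-1)^m$, a median set $I$ and its complement together contribute
$$(-1)^{|I^c|}Q(\lambda_I)\big(\theta_m(t)-(-1)^m\theta_m(-t)\big),\qquad t=\eps_I(s).$$
Now $\theta_m(t)+(-1)^m\theta_m(-t)$ equals $t^m/m!$ if $m\ge0$, and equals $0$ if $m<0$. So near $r$
\begin{equation}\label{eq:sing}
Q(\partial)V=2\sum_{I\in\cM(r)}(-1)^{|I^c|}Q(\lambda_I)\,\theta_{d-k}\circ\eps_I+g,
\end{equation}
where $g$ is a homogeneous polynomial of degree $d-k$, and $g=0$ if $k>d$.

Let now $Q=\sum Q_k$ be arbitrary. Each wall through $r$ has points arbitrarily close to $r$ that lie on no other wall, and the $\theta_m$ are linearly independent modulo smooth germs at $0$. By \eqref{eq:sing}, $Q(\partial)V$ is therefore smooth near $r$ if and only if $\ev_k(Q_k)=0$ for all $k$. In that case the $Q_k(\partial)V$ are, near $r$, homogeneous polynomials of distinct degrees. Their sum vanishes only if each of them does.
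\end{proof}

\subsection{The Annihilator Theorem}

\begin{theorem}\label{thm:ann}
For every $r$ we have $\Ann(r)=\cJ(r)$. Hence
$$H_K^*(Z(r);\Z)\cong P/\Ann(r).$$
\end{theorem}

\begin{proof}
We first show that $\cJ(r)\subset\Ann(r)$. The quadrics \eqref{eq:quadrics} vanish at every $\lambda_I$, so they annihilate $V$. From \eqref{eq:D},
\begin{equation}\label{eq:Dvalues}
D_J(\lambda_I)=1\ \text{ if }J\subset I,\qquad D_J(\lambda_I)=0\ \text{ if $J$ meets both $I$ and $I^c$}.
\end{equation}
Let $J$ be long, and put $m=d-(|J|-1)=|J^c|-2$. The subsets of $J^c$ are short, so near $r$
$$D_J(\partial)V=\sum_{S\subset J^c}(-1)^{|J^c\setminus S|}\,\theta_m\Big(\eps_J(s)+2\sum_{j\in S}s_j\Big).$$
All the arguments of $\theta_m$ are positive. If $m<0$, every term vanishes. If $m\ge0$, the sum is a finite difference of order $m+2$ of the polynomial $t^m/m!$, and again it vanishes.

For the reverse inclusion we may tensor with $\Q$, because $P/\cJ(r)$ is torsion free. We do so for the rest of the proof.

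Suppose first that $r$ is generic. Here the argument is that of \cite{GS,Ma}. The ring $P/\cJ(r)$ is the cohomology of the closed connected oriented $2d$-manifold $M(r)$. By Poincar\'e duality, each of its nonzero ideals contains the top degree. Near $r$ the volume is a nonzero form of degree $d$, so $\Ann(r)$ does not contain $P_d$. Hence $\Ann(r)/\cJ(r)=0$.

Now let $r$ be arbitrary, and let $Q\in\Ann(r)$ be homogeneous. Choose a generic $r'$ with $M(r')\neq\emptyset$, so close to $r$ that $Q\in\Ann(r')$ and that all $r$-long sets are $r'$-long. Let $\cM^+$ be the family of sets that are $r$-median and $r'$-long. By the generic case,
\begin{equation}\label{eq:Qexp}
Q\equiv\sum_{J\in\cM^+}Q_JD_J \pmod{\cJ(r)}
\end{equation}
for some homogeneous polynomials $Q_J$.

Evaluate \eqref{eq:Qexp} at $\lambda_I$, for $I\in\cM^+$. By Lemma \ref{lem:reg} and the inclusion already proved, $Q$ and all elements of $\cJ(r)$ vanish there. No median set properly contains another one, and $I^c\notin\cM^+$. So every $J\in\cM^+$ other than $I$ meets both $I$ and $I^c$. By \eqref{eq:Dvalues} we get $Q_I(\lambda_I)=0$.

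Thus $Q_I$ belongs to the ideal of the line $\Q\lambda_I$. If $i\in I$ is the base point of $D_I$, this ideal is generated by the $x_j-x_i$ with $j\in I\setminus\{i\}$ and the $x_j+x_i$ with $j\notin I$. In the first case $(x_j-x_i)D_I$ is a multiple of $x_j^2-x_i^2$. In the second case $(x_j+x_i)D_I=2D_{I\cup\{j\}}$, and $I\cup\{j\}$ is $r$-long. Hence $Q_ID_I\in\cJ(r)$ for each $I\in\cM^+$, and so $Q\in\cJ(r)$.
\end{proof}

\subsection{Example}

The vector $r=(1,1,1,1)$ lies on three walls. Near it, \eqref{eq:vol} reads
$$\vol(s)=\pi\big(s_1+s_2+s_3+s_4-|\eps_{\{1,4\}}(s)|-|\eps_{\{2,4\}}(s)|-|\eps_{\{3,4\}}(s)|\big).$$
No power of $x_1$ annihilates this germ. So $P/\Ann(r)$ has infinite rank, and \eqref{eq:mandini} cannot hold on a wall without modification. The linear part of $\Reg(r)$ is spanned by $\frac12(x_1+x_2+x_3+x_4)$. This element will give the generator of $H^2$ of the sphere $M(r)$.

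\section{The Cohomology Ring of Singular Reduced Spaces}\label{sec:general}

In this section cohomology has complex coefficients. Let $K$ be any compact connected Lie group, acting by a unitary representation on a smooth projective variety $X\subset\C\PP^N$, with moment map $\mu$. Put $G=K^\C$, $Z=\mu^{-1}(0)$ and $Y=Z/K$. We do not assume that $0$ is a regular value.

\subsection{Results of Kirwan, Mostow and Deligne}

We use the following known facts.

\begin{enumerate}
\item[(F1)] For a Hamiltonian action of a compact Lie group on a compact symplectic manifold, restriction to the zero level is surjective in equivariant cohomology, whether or not $0$ is regular \cite[Section 5]{Ki}. The case of a disconnected group follows by taking invariants.
\item[(F2)] The set $Z$ is a $K$-equivariant deformation retract of the semistable set $X^{ss}$, and $Y\to X^{ss}\git G$ is a homeomorphism \cite{Ki,Le}.
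\item[(F3)] Let $L,L'\subset K$ be closed subgroups. Then $K/L'$ is a $K$-equivariant deformation retract of $G/L'^{\,\C}$ \cite{Mo}. The $K$-conjugates of $L$ contained in $L'$ form finitely many $L'$-conjugacy classes \cite[II.5]{Bre}.
\item[(F4)] The cohomology of a simplicial or bisimplicial complex variety has a functorial mixed Hodge structure, compatible with cup products. The spectral sequence $H^q(B_{p,\bullet})\Rightarrow H^{p+q}(B_{\bullet,\bullet})$ is a spectral sequence of mixed Hodge structures. For a linear algebraic group acting on a smooth projective variety, the $q$-th equivariant cohomology group is pure of weight $q$. See \cite[Sections 8 and 9]{De} and \cite{FW}.
\item[(F5)] Deligne's bigrading splits the weight filtration $W$ over $\C$, functorially and compatibly with tensor products \cite[Section 3.1]{PS}. Hence the complex cohomology ring of a variety is isomorphic to its associated graded ring for $W$.
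\end{enumerate}

\subsection{The complex of stabilizer chains}

Let $\cL$ be the set of identity components of the stabilizers of points of $Z$. It consists of finitely many conjugacy classes. For a chain $\sigma=(L_0\subset\dots\subset L_p)$ in $\cL$, put
$$N_\sigma=\bigcap_{i=0}^pN_K(L_i),\qquad A_\sigma=H^*_{N_\sigma/L_0}(Z^{L_p}).$$
Applying (F3) from the top of the chain downwards, we see that for each $p$ there are finitely many conjugacy classes of chains. The next lemma shows that each $A_\sigma$ is a ring of the kind computed in \cite{Ki,Bri}.

\begin{lemma}\label{lem:surj}
Let $X_\sigma$ be the union of the components of $X^{L_p}$ that meet $Z$. Then $Z^{L_p}$ is the zero level of a moment map for the action of $N_\sigma/L_0$ on the projective manifold $X_\sigma$. In particular $H^*_{N_\sigma/L_0}(X_\sigma)\to A_\sigma$ is onto.
\end{lemma}

\begin{proof}
Identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. By equivariance, $\mu$ maps $X^{L_p}$ into the Lie algebra of the centralizer of $L_p$. This centralizer is contained in $N_\sigma$. So $\mu|_{X_\sigma}$ is itself a moment map for $N_\sigma$. Its component along $\fl_0$ is locally constant, because $L_0$ acts trivially. That component vanishes, because each connected component of $X_\sigma$ meets $Z$. The last assertion is (F1).
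\end{proof}

If $\tau$ is a nonempty subchain of $\sigma$, the evident maps of groups and of fixed sets induce a ring homomorphism $A_\tau\to A_\sigma$. We write it $a\mapsto a|_\sigma$.

Let $C^{p,q}$ be the space of conjugation-invariant families $(a_\sigma)$, where $\sigma$ runs over the \emph{strict} chains $L_0\subsetneq\dots\subsetneq L_p$ and $a_\sigma\in A^q_\sigma$. Since $N_\sigma$ acts trivially on $A_\sigma$,
$$C^{p,q}=\bigoplus_{[\sigma]}H^q_{N_\sigma/L_0}(Z^{L_p}),$$
a finite sum over conjugacy classes. For $a\in C^{p,q}$ and $b\in C^{p',q'}$ define
\begin{equation}\label{eq:AW}
\begin{aligned}
(\delta a)_\sigma&=\sum_{i=0}^{p+1}(-1)^i\,a_{\sigma\setminus L_i}|_\sigma,\\
(ab)_\sigma&=(-1)^{qp'}\,a_{(L_0,\dots,L_p)}|_\sigma\smile b_{(L_p,\dots,L_{p+p'})}|_\sigma .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:general}
There is an isomorphism of graded rings
$$H^*(X^{ss}\git G;\C)\cong\bigoplus_{p,q}H^p(C^{\bullet,q},\delta).$$
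The summand $H^p(C^{\bullet,q})$ has degree $p+q$, and it is isomorphic to $\Gr^W_qH^{p+q}(X^{ss}\git G;\C)$.
\end{theorem}

\begin{proof}
We resolve $Y$ by a bisimplicial space, in the manner of the decompositions of Elmendorf \cite{El} and S\l omi\'nska \cite{Sl} in equivariant homotopy theory. We then make the resolution algebraic and use weights to show that its spectral sequence degenerates, as is done in other settings in \cite{De,FW}.

\emph{Step 1: the resolution.} Let $\cO$ be a set of orbits $K/L$, one for each conjugacy class in $\cL$. Let $E$ be a $K$-space and $\mathbf O=(O_0,\dots,O_p)\in\cO^{p+1}$. Denote by $U_{\mathbf O}(E)$ the space of strings of $K$-maps
$$O_0\to O_1\to\dots\to O_p\to E.$$
It is a product of fixed sets, since $\Map_K(K/L,E)=E^L$. The group $\Gamma_{\mathbf O}=\prod_i\Aut_K(O_i)$ acts on it. Put
$$B_{p,s}(E)=\coprod_{\mathbf O\in\cO^{p+1}}\Gamma_{\mathbf O}^{\,s}\times U_{\mathbf O}(E).$$
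In the direction $s$ this is the bar construction of the action. In the direction $p$, the $i$-th face omits $O_i$ and the factor $\Aut_K(O_i)$; it composes the two maps adjacent to $O_i$, or drops the first map if $i=0$. The $i$-th degeneracy repeats $O_i$, using the identity map and the diagonal of $\Aut_K(O_i)$. We obtain a bisimplicial space $B(E)$. Sending a string to the image of its last map defines an augmentation $\pi\colon B(Z)\to Y$.

\emph{Step 2: $\pi^*$ is an isomorphism.} All the $B_{p,s}(Z)$ are compact, and all spaces involved are locally contractible. By proper base change, the stalk of $R\pi_*\C$ at a point of $Y$ is the cohomology of the fibre. The fibre over the orbit $Kz\cong K/H$ is $B(K/H)$. So it is enough to show that $B(K/H)$ has the cohomology of a point.

The groups in $\cL$ are connected. Hence a coset $gH$ is fixed by $L\in\cL$ if and only if $gH^0$ is, where $H^0$ is the identity component of $H$. It follows that $B(K/H)$ is the quotient of $B(K/H^0)$ by the finite group $H/H^0$. Since $H^0\in\cL$, we are reduced to $B(O)$ with $O\in\cO$.

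Fix $s$. Define $B_{p,s}(O)\to B_{p+1,s}(O)$ by appending the identity $O\to O$ to each string, with trivial entries in the new group factors. This is an extra degeneracy for the augmentation of $B_{\bullet,s}(O)$ to a point. So each $B_{\bullet,s}(O)$ has the cohomology of a point, and therefore so does $B(O)$.

\emph{Step 3: the spectral sequence.} Filtering by $p$ gives
\begin{equation}\label{eq:ss}
E_1^{p,q}=\bigoplus_{\mathbf O\in\cO^{p+1}}H^q_{\Gamma_{\mathbf O}}(U_{\mathbf O}(Z))\ \Longrightarrow\ H^{p+q}(Y).
\end{equation}
This is the spectral sequence of a simplicial space. It is multiplicative, $d_1$ is the alternating sum of the face maps, and the product on $E_2$ is given by the Alexander--Whitney formula \cite[Section 5]{Se}.

Consider a string $O_0\to\dots\to O_p$. The choice of a point of $O_0$ identifies it with the string of projections $K/L_0\to\dots\to K/L_p$ of a chain $\sigma$, not necessarily strict. The chain is unique up to conjugacy. So the $\Gamma_{\mathbf O}$-orbits of such strings, as $\mathbf O$ varies, correspond to the conjugacy classes of chains. These orbits are compact and finite in number, hence open.

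An automorphism of the string is determined by its effect on $K/L_0$. The automorphism of $K/L_0$ given by $g\in N_K(L_0)$ descends to $K/L_i$ exactly when $g$ normalizes $L_i$. The stabilizer of the string is thus $N_\sigma/L_0$, and it acts in the natural way on $\Map_K(K/L_p,Z)=Z^{L_p}$. Therefore
\begin{equation}\label{eq:E1}
E_1^{p,q}\cong\bigoplus_{[\sigma]}A_\sigma^q,
\end{equation}
where the chains may have repetitions, and the face maps become the maps $a\mapsto a|_\sigma$. The normalized subcomplex is $C^{\bullet,q}$. So $E_2=H^*(C,\delta)$, with the product \eqref{eq:AW}.

\emph{Step 4: weights.} Repeat Step 1 with $G$, the orbits $G/L^\C$ and $X^{ss}$ in place of $K$, the orbits $K/L$ and $Z$. This gives a bisimplicial variety $B^\C$, with an algebraic augmentation to $X^{ss}\git G$. Its terms are finite disjoint unions of products of the varieties
$$(G/L'^{\,\C})^L\quad\text{and}\quad (X^{ss})^L,\qquad L,L'\in\cL;$$
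the case $L'=L$ gives the group $\Aut_G(G/L^\C)$. By (F2) and (F3), these varieties retract onto $(K/L')^L$ and $Z^L$. So the inclusion $B(Z)\to B^\C$ is a homotopy equivalence on every term. By (F4), \eqref{eq:ss} is then a spectral sequence of mixed Hodge structures converging to $H^*(X^{ss}\git G)$.

Each inclusion $N_\sigma/L_0\to\Gamma_{\mathbf O}$ from Step 3 extends to an algebraic homomorphism $(N_\sigma/L_0)^\C\to\prod_i\Aut_G(G/L_i^\C)$, whose image still fixes the string. Hence \eqref{eq:E1} is induced by algebraic maps, once we identify
$$A_\sigma=H^*_{(N_\sigma/L_0)^\C}\big((X^{ss})^{L_p}\big).$$
It is therefore an isomorphism of mixed Hodge structures. By (F2), $(X^{ss})^{L_p}$ is an open subset of $X_\sigma$. By Lemma \ref{lem:surj}, $A^q_\sigma$ is a quotient of $H^q_{(N_\sigma/L_0)^\C}(X_\sigma)$, so it is pure of weight $q$.

For $m\ge2$, the differential $d_m$ thus goes from a pure Hodge structure of weight $q$ to one of weight $q-m+1$, and must vanish. Hence $E_2=E_\infty$, and the filtration on the abutment is the weight filtration, up to renumbering. We conclude that $H^*(C,\delta)\cong\Gr^WH^*(Y)$ as bigraded rings, and (F5) finishes the proof.
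\end{proof}

\subsection{Torus actions and Duistermaat--Heckman distributions}

Let $(F,\omega,\mu)$ be a compact connected Hamiltonian manifold for a torus $T$. The action need not be effective. We regard $S(\ft^*)=H^*(BT)$ as the ring of differential operators on $\ft^*$ with constant complex coefficients. Signs in the Cartan model are chosen so that $\omega-\mu$ is closed. If $a\in H_T^*(F)$ is represented by $\sum Q_j\otimes\alpha_j$, its twisted Duistermaat--Heckman distribution is
$$\DuH_F(a)=\sum_jQ_j(\partial)\,\mu_*(\alpha_je^\omega).$$
Thus $\DuH_F(1)$ is the usual Duistermaat--Heckman measure. We need three standard properties, for which see \cite{JK,HaK}.

\begin{enumerate}
\item[(i)] The Laplace transform of $\DuH_F(a)$ is $\int_Fa\,e^{\omega-\mu}$. Hence $\DuH_F(a)$ depends only on the class $a$, and $\DuH_F(Qa)=Q(\partial)\DuH_F(a)$. Moreover $\DuH_F(a\,\iota_*b)=\DuH_{F'}(\iota^*a\cdot b)$ for an invariant compact symplectic submanifold $\iota\colon F'\to F$.
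\item[(ii)] If $U\subset\ft^*$ is open and $a$ restricts to zero on $\mu^{-1}(U)$, then $\DuH_F(a)$ vanishes on $U$.
\item[(iii)] Near a regular value $\eta$, the distribution $\DuH_F(a)$ is a smooth function. Its value at $\eta$ is a nonzero constant times $\int_{F_\eta}\kappa(a)e^{\omega_\eta}$, where $(F_\eta,\omega_\eta)$ is the reduced orbifold and $\kappa$ is the Kirwan map.
\end{enumerate}

\begin{prop}\label{prop:dh}
A class $a\in H_T^*(F)$ restricts to zero on $\mu^{-1}(0)$ if and only if $\DuH_F(ab)$ vanishes near $0$ for all $b\in H^*_T(F)$. If $S(\ft^*)\to H_T^*(\mu^{-1}(0))$ is onto, its kernel is the annihilator of the germ of $\DuH_F(1)$ at $0$.
\end{prop}

\begin{proof}
For a small ball $U$ about $0$, the set $\mu^{-1}(U)$ retracts equivariantly onto $\mu^{-1}(0)$ \cite{Le}. So the condition is necessary, by (ii).

Suppose that it holds. As $H_T^*(F)$ is finitely generated over $S(\ft^*)$, all the $\DuH_F(ab)$ vanish on a single ball $U$ about $0$. Let $F'$ be a component of the fixed set of a subtorus, possibly $F$ itself. Let $L$ be the largest subtorus acting trivially on $F'$. Then $\mu$ maps $F'$ into a translate $\Pi_{F'}$ of $\fl^\perp$. Let $\eta\in U\cap\Pi_{F'}$ be a regular value of $\mu\colon F'\to\Pi_{F'}$. We claim that
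\begin{equation}\label{eq:claim}
a\text{ restricts to zero on }F'\cap\mu^{-1}(\eta).
\end{equation}

Split $T=T'\times L$, and write $\eta=(\eta',\eta'')$ accordingly. Write $a|_{F'}=\sum a_j\otimes m_j$, with $a_j\in H^*_{T'}(F')$ and with distinct monomials $m_j\in S(\fl^*)$. For $b\in H^*_{T'}(F')$, property (i) gives
$$\DuH_F(a\,\iota_*b)=\sum_j\DuH^{T'}_{F'}(a_jb)\boxtimes m_j(\partial)\delta_{\eta''}.$$
The left-hand side vanishes near $\eta$, so each $\DuH^{T'}_{F'}(a_jb)$ vanishes near $\eta'$. By (iii), $\kappa(a_j)e^{\omega_{\eta'}}$ pairs to zero with every $\kappa(b)$. By (F1) and Poincar\'e duality, $\kappa(a_j)=0$. This proves \eqref{eq:claim}.

There are finitely many $F'$. Fix an inner product on $\ft^*$. By Sard's theorem we can choose $\zeta$, as close to $0$ as we like, whose orthogonal projection $\eta_{F'}$ to $\Pi_{F'}$ is a regular value of $\mu|_{F'}$ for every $F'$. Choose a closed ball $B\subset U$ with centre $\zeta$ that contains $0$, and whose squared radius is a regular value of $f=|\mu-\zeta|^2$.

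Let $x$ be a critical point of $f$. It is fixed by the subtorus generated by $\beta=\mu(x)-\zeta$. If $F'$ is the fixed component of this subtorus through $x$, then $\beta$ is orthogonal to $\Pi_{F'}$, and so $\mu(x)=\eta_{F'}$. Thus each critical component of $f$ in $\mu^{-1}(B)$ lies in a set $F'\cap\mu^{-1}(\eta_{F'})$, and $a$ vanishes on it by \eqref{eq:claim}.

By \cite[Sections 4 and 5]{Ki}, the sublevel sets of $f$ have Thom--Gysin sequences whose Euler classes are not zero divisors. As in the proof of \eqref{eq:ses}, a class that vanishes below a critical level and on the critical set at that level also vanishes just above it. By induction $a$ vanishes on $\mu^{-1}(B)$, and hence on $\mu^{-1}(0)$.

For the last assertion, given $b$, choose $Q_b\in S(\ft^*)$ that agrees with $b$ on $\mu^{-1}(0)$. For $Q\in S(\ft^*)$ we then have $\DuH_F(Qb)=Q_b(\partial)Q(\partial)\DuH_F(1)$ near $0$. This vanishes for all $b$ if and only if $Q(\partial)\DuH_F(1)$ vanishes near $0$.
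\end{proof}

\begin{cor}\label{cor:torus}
Let $K=T$ be a torus. Then the ring $H^*(Y;\C)$ is the cohomology of the complex
$$C^{p,*}=\bigoplus_{L_0\subsetneq\dots\subsetneq L_p}\ \bigoplus_F\ \frac{H^*_{T/L_0}(F)}{\{a\mid \DuH_F(ab)=0\text{ near $0$ for all }b\}}.$$
Here $F$ runs over the components of $X^{L_p}$ that meet $Z$, regarded as Hamiltonian $T/L_0$-manifolds. If every $H_T^*(F\cap Z)$ is generated by the Chern classes of the characters of $T$, then
$$C^{p,*}=\bigoplus_{L_0\subsetneq\dots\subsetneq L_p}\ \bigoplus_F\ S(\fl_0^\perp)\big/\Ann\big(\text{germ of }\DuH_F(1)\text{ at }0\big),$$
and the maps in \eqref{eq:AW} are induced by the inclusions among the rings $S(\fl_i^\perp)$.
\end{cor}

\begin{proof}
Here $N_\sigma=T$ and $A_\sigma=\bigoplus_FH^*_{T/L_0}(F\cap Z)$. Apply Theorem \ref{thm:general} and Proposition \ref{prop:dh}. For the second formula, note that $S(\ft^*)\to H_T^*(F\cap Z)$ is obtained from $S(\fl_0^\perp)\to H^*_{T/L_0}(F\cap Z)$ by tensoring with $S(\fl_0^*)$. So one of these maps is onto if and only if the other is.
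\end{proof}

Changing the linearization moves any rational level to $0$. Corollary \ref{cor:torus} therefore covers the weight varieties of \cite{Go} at all rational levels, regular or not.

\subsection{Example}

Let $K=PU(3)$ act on $X=(\C\PP^2)^6$ with equal weights. A point of $Z$ consists of six lines in $\C^3$ whose orthogonal projectors add up to twice the identity. Up to conjugacy, $\cL$ consists of the trivial group, the circle $L=\{\mathrm{diag}(t,1,1)\}$ and the maximal torus $T$. The set $Z^L$ consists of $15$ copies of $Z(1,1,1,1)$, acted on by $N_K(L)/L=SO(3)$. The set $Z^T$ consists of $90$ points, permuted freely by the Weyl group. The unstable locus of $X$ contains no divisor, so $\dim H^2_K(Z)=6$. Using \eqref{eq:ak} we find
$$
\begin{array}{c|ccc|ccc|c}
\sigma&(1)&(L)&(T)&(1,L)&(1,T)&(L,T)&(1,L,T)\\ \hline
\dim A^2_\sigma&6&60&0&75&30&45&90
\end{array}
$$
So $C^{\bullet,2}$ has Euler characteristic $66-150+90=6$. The quotient $Y$ is a hypersurface in $\PP(1,1,1,1,1,2)$ \cite{DO}, and the Lefschetz theorem gives $H^2(Y)=\C$ and $H^3(Y)=0$. By Theorem \ref{thm:general}, $\Gr_2^WH^4(Y)$ has dimension $5$. In particular $H^4(Y)\to H^4_K(Z)$ is not injective. We shall now see that for polygon spaces this map is injective in all even degrees.

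\section{The Cohomology Ring of $M(r)$}\label{sec:ring}

\subsection{The integral cohomology ring}

We return to $K=SO(3)$ and $Z=Z(r)$. Here the complex of Section \ref{sec:general} has at most two terms. A direct argument then works over $\Z$, and for arbitrary real side lengths.

\begin{theorem}\label{thm:main}
Let $n\ge4$, and let $r\in\R^n_+$ be any lengths vector with $M(r)\ne\emptyset$.
\begin{enumerate}
\item[(a)] There is a ring isomorphism
$$H^{\mathrm{even}}(M(r);\Z)\cong\big(\Z+\Reg(r)\big)/\Ann(r).$$
A polynomial $Q$ corresponds to the unique even class whose pullback to $H^*_K(Z(r);\Z)$ is $Q(c_1,\dots,c_n)$. This ring is torsion free.
\item[(b)] We have $H^1(M(r);\Z)=0$ and, for $k\ge1$,
$$H^{2k+1}(M(r);\Z)\cong\operatorname{coker}\big(\ev_k\colon P_k\to\Z^{\cM(r)}\big).$$
\item[(c)] The product of a class of odd degree with a class of positive degree is zero.
\end{enumerate}
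\end{theorem}

\begin{proof}
Write $M=M(r)$. Let $\widetilde\Sigma\subset Z$ be the union of the orbits $Kp_I$, $I\in\cM(r)$, and let $\Sigma\subset M$ be its image, a finite set. The compact real algebraic $K$-set $Z$ is a finite $K$-CW complex \cite{PaS}. The set $\widetilde\Sigma$ is the union of the cells that are not free. Hence pullback is a ring isomorphism
\begin{equation}\label{eq:rel}
H^*(M,\Sigma;\Z)\cong H_K^*(Z,\widetilde\Sigma;\Z).
\end{equation}

By Theorem \ref{thm:ann}, $H_K^*(Z)=P/\Ann(r)$, while $H_K^*(\widetilde\Sigma)=\Z[u]^{\cM(r)}$. Both vanish in odd degrees, and in degree $2k$ the restriction map is induced by $\ev_k$. The sequence of the pair $(Z,\widetilde\Sigma)$ therefore breaks into exact sequences
$$0\to H^{2k}(M,\Sigma)\to (P/\Ann(r))_k\xrightarrow{\ \ev_k\ }\Z^{\cM(r)}\to H^{2k+1}(M,\Sigma)\to0 .$$

For $j\ge2$ we have $H^j(M,\Sigma)=H^j(M)$. This proves (b) for $k\ge1$. With Lemma \ref{lem:reg}, it also shows that the ring homomorphism $H^*(M)\to H_K^*(Z)$ is injective in each positive even degree, with image the corresponding part of $\Reg(r)/\Ann(r)$. In degree $0$ it is an isomorphism onto $\Z$. Together with Proposition \ref{prop:level} this gives (a). For $k=0$ the sequence says that $H^0(\Sigma)\to H^1(M,\Sigma)$ is onto, so $H^1(M)=0$.

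Finally, let $\alpha$ have odd degree and let $\beta$ have positive degree. As $\Sigma$ is finite, they lift to classes $\tilde\alpha,\tilde\beta$ in the ring \eqref{eq:rel}. If $j^*\colon H_K^*(Z,\widetilde\Sigma)\to H_K^*(Z)$ is the natural map, then $\tilde\alpha\smile\tilde\beta=j^*\tilde\alpha\smile\tilde\beta$. But $j^*\tilde\alpha=0$, because $H_K^{\mathrm{odd}}(Z)=0$. Hence $\alpha\smile\beta=0$.
\end{proof}

By \eqref{eq:sing}, the entries of $\ev_k(Q)$ are, up to fixed factors, the coefficients of the singularities of $Q(\partial)\vol$ along the walls through $r$. So the odd part of the ring is also determined by the germ of the volume.

It can be computed from a matrix of zeros and ones. For $I\in\cM(r)$, the value $y_i(\lambda_I)$ is $1$ if $i\in I$ and $0$ otherwise. The image of $\ev_k$ is thus spanned by the rows of the following inclusion matrix. Its rows are indexed by the sets $S\subset\{1,\dots,n-1\}$ with $|S|\le k$, its columns by the $I\in\cM(r)$, and an entry is $1$ exactly when $S\subset I$. If $h_k(r)$ is the rank of this matrix and $a_k(r)$ is given by \eqref{eq:ak}, the Betti numbers of $M(r)$ are
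\begin{equation}\label{eq:betti}
b_{2k}=a_k(r)-h_k(r),\qquad b_{2k+1}=|\cM(r)|-h_k(r)\qquad(k\ge1).
\end{equation}

\subsection{Torsion}

\begin{theorem}\label{thm:torsion}
Let $k\ge1$ and let $A$ be a finitely generated abelian group. Then $H^{2k+1}(M(r);\Z)\cong A$ for some $n$ and some $r\in\R^n_+$.
\end{theorem}

\begin{proof}
For $E\subset\{0,1\}^\ell$, let $R_k(E)$ be the group of functions $E\to\Z$, modulo the restrictions of integer polynomials of degree at most $k$. By the preceding description of $\ev_k$, we have $H^{2k+1}(M(r);\Z)=R_k(E_r)$, where
$$E_r=\Big\{z\in\{0,1\}^{n-1}\;\Big|\;2\sum_{i<n}r_iz_i=\sum_{i<n}r_i-r_n\Big\}.$$
Call a nonempty set $E\subset\{0,1\}^\ell$, $\ell\ge1$, \emph{flat} if it contains every vertex of the cube that lies in its affine hull. The map $z\mapsto(z,\mathbf 1-z)$ preserves flatness and $R_k$. So we may assume, whenever convenient, that the sum of the coordinates is constant on a flat set and that $\ell\ge2$.

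\emph{Every flat set is realized by a polygon space.} Choose a hyperplane $\sum_{i\le\ell}r_iz_i=b$ that contains $E$ and no other vertex. Adding a large generic multiple of the equation $\sum z_i=\mathrm{const}$ makes $b$ and all the $r_i$ positive. Put $n=\ell+2$, choose $r_{n-1}>2b$, and set $r_n=\sum_{i<n}r_i-2b>0$. Then $E_r=E\times\{0\}$. The space $M(r)$ is nonempty because there is a median set.

\emph{Direct sums.} Let $E$ and $E'$ be flat, with constant coordinate sums, and put
$$E''=(E\times\{0\}\times\{1\})\cup(\{0\}\times E'\times\{0\}).$$
Let $(z,z',t)$ be a vertex in the affine hull of $E''$. If $t=1$, then $z$ lies in the affine hull of $E$ and the coordinates of $z'$ add up to $0$. So $z\in E$ and $z'=0$. The case $t=0$ is symmetric, and $E''$ is flat. Given polynomials $f(z)$ and $g(z')$ of degree at most $k$, the polynomial
$$f(z)+g(z')-(1-t)f(0)-t\,g(0)$$
has degree at most $k$, and restricts to $f$ on the first piece of $E''$ and to $g$ on the second. Hence $R_k(E'')=R_k(E)\oplus R_k(E')$.

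\emph{Cyclic groups.} A point gives the trivial group, and $R_k(\{0,1\}^{k+1})=\Z$. Let $m\ge2$. Take one coordinate $z_S$ for each $m$-element subset $S\subset\{1,\dots,3m\}$. Let $E^{(m)}$ consist of the points $z^1,\dots,z^{3m}$, where $z^a_S=1$ exactly when $a\in S$.

This set is flat. Indeed, suppose that $\sum\alpha_az^a$ is a vertex and $\sum\alpha_a=1$. Then every sum of $m$ of the $\alpha_a$ is $0$ or $1$. Arrange the $\alpha_a$ in decreasing order. The three consecutive blocks of length $m$ must have sums $1,0,0$, which forces the last $2m$ entries to be zero. Completing any other entry by $m-1$ zeros shows that it is $0$ or $1$. So the vertex is one of the $z^a$.

As functions on $E^{(m)}$, the coordinates $z_S$ are the indicator functions of the $m$-element subsets. They generate the group of functions whose sum is divisible by $m$, and this group contains the constants. Thus $R_1(E^{(m)})=\Z/m$. Every one-element set is the intersection of two $m$-element subsets, so $R_j(E^{(m)})=0$ for $j\ge2$.

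Finally, writing a function on $E\times\{0,1\}$ as $f(z)+t\,g(z)$ shows that $R_j(E\times\{0,1\})=R_j(E)\oplus R_{j-1}(E)$. The flat set $E^{(m)}\times\{0,1\}^{k-1}$ therefore has $R_k=\Z/m$.
\end{proof}

\subsection{Some examples}

Let $n=2m$ and $r=(1,\dots,1)$. The columns of the inclusion matrix correspond to the $(m-1)$-element subsets of a set with $2m-1$ elements. By a theorem of Wilson \cite{Wi}, for $k\le m-1$ its rows span a direct summand of rank $\binom{2m-1}{k}$. So the equilateral polygon spaces have no torsion, and
$$H^{2k+1}(M(r);\Z)\cong\Z^{\binom{2m-1}{m-1}-\binom{2m-1}{k}},\qquad 1\le k\le m-1.$$
The other odd groups vanish. This refines Kamiyama's rational computation \cite{Ka}, and Theorem \ref{thm:main} adds the ring structure.

For $n=6$ the equilateral space is the Segre cubic threefold, with its ten nodes. Here
$$(a_1,a_2,a_3)=(6,16,11),\qquad (h_1,h_2,h_3)=(5,10,10),$$
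so \eqref{eq:betti} gives the Betti numbers $1,0,1,5,6,0,1$. The group $H^2$ is generated by $\frac12(x_1+\dots+x_6)$. None of the individual Chern classes $c_i$ descends to $M(r)$, and, unlike in the generic case, the even cohomology is not generated in degree two.

\begin{thebibliography}{99}

\bibitem{Bre} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Bri} M. Brion, \emph{Cohomologie \'equivariante des points semi-stables}, J. Reine Angew. Math. \textbf{421} (1991).

\bibitem{DRS} B. Delarue, P. Ramacher and M. Schmitt, \emph{Singular cohomology of symplectic quotients by circle actions and Kirwan surjectivity}, arXiv:2312.03634.

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem{DO} I. Dolgachev and D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

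\bibitem{El} A.~D. Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. \textbf{277} (1983).

\bibitem{FS} M. Farber and D. Sch\"utz, \emph{Homology of planar polygon spaces}, Geom. Dedicata \textbf{125} (2007).

\bibitem{FW} M. Franz and A. Weber, \emph{Weights in cohomology and the Eilenberg--Moore spectral sequence}, Ann. Inst. Fourier \textbf{55} (2005).

\bibitem{Go} R.~F. Goldin, \emph{The cohomology ring of weight varieties and polygon spaces}, Adv. Math. \textbf{160} (2001).

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{The coefficients of the Duistermaat--Heckman polynomial and the cohomology ring of reduced spaces}, in: Geometry, topology, and physics, International Press, 1995.

\bibitem{HaK} M. Harada and Y. Karshon, \emph{Localization for equivariant cohomology with varying polarization}, Comm. Anal. Geom. \textbf{20} (2012).

\bibitem{HK} J.-C. Hausmann and A. Knutson, \emph{The cohomology ring of polygon spaces}, Ann. Inst. Fourier \textbf{48} (1998).

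\bibitem{JK} L.~C. Jeffrey and F.~C. Kirwan, \emph{Localization for nonabelian group actions}, Topology \textbf{34} (1995).

\bibitem{Ka} Y. Kamiyama, \emph{The homology of singular polygon spaces}, Canad. J. Math. \textbf{50} (1998).

\bibitem{KM} M. Kapovich and J.~J. Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. \textbf{44} (1996).

\bibitem{Kh} V.~T. Khoi, \emph{On the symplectic volume of the moduli space of spherical and Euclidean polygons}, Kodai Math. J. \textbf{28} (2005).

\bibitem{Kiem} Y.-H. Kiem, \emph{Intersection cohomology of quotients of nonsingular varieties}, Invent. Math. \textbf{155} (2004).

\bibitem{Ki} F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{Ki2} F.~C. Kirwan, \emph{Rational intersection cohomology of quotient varieties}, Invent. Math. \textbf{86} (1986).

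\bibitem{Le} E. Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. \textbf{51} (2005).

\bibitem{Ma} A. Mandini, \emph{The Duistermaat--Heckman formula and the cohomology of moduli spaces of polygons}, J. Symplectic Geom. \textbf{12} (2014); arXiv:0811.4062.

\bibitem{Mo} G.~D. Mostow, \emph{On covariant fiberings of Klein spaces}, Amer. J. Math. \textbf{77} (1955).

\bibitem{PaS} D.~H. Park and D.~Y. Suh, \emph{Semialgebraic $G$ CW complex structure of semialgebraic $G$ spaces}, J. Korean Math. Soc. \textbf{35} (1998).

\bibitem{PS} C.~A.~M. Peters and J.~H.~M. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem{Se} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES \textbf{34} (1968).

\bibitem{Sl} J. S\l omi\'nska, \emph{Homotopy colimits on E-I-categories}, in: Algebraic topology, Pozna\'n 1989, Lecture Notes in Math. 1474, Springer, 1991.

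\bibitem{Ta} T. Takakura, \emph{Intersection theory on symplectic quotients of products of spheres}, Internat. J. Math. \textbf{12} (2001).

\bibitem{TW} S. Tolman and J. Weitsman, \emph{The cohomology rings of symplectic quotients}, Comm. Anal. Geom. \textbf{11} (2003).

\bibitem{Wi} R.~M. Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J. Combin. \textbf{11} (1990).

\end{thebibliography}

\end{document}
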